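\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}

\title{\bfseries\Large The phase of the zeros of orthogonal polynomials near an algebraic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a point where a regular measure has the form $w(x)|x-x_0|^\lambda dx$, the rescaled zeros of the $n$-th orthogonal polynomial are close to the zeros of a combination of two Bessel functions, which depends on a single phase $\theta_n$. Baricz and Danka found these phases for analytic generalized Jacobi weights on $[-1,1]$. Their conjecture says that for every regular measure the phases are asymptotically periodic or dense, according as the equilibrium measure of $[x_0,\infty)$ is rational or irrational. We settle both halves. The irrational half holds for every regular measure on a finite union of intervals, or on any homogeneous set, but it fails for general compact sets. The rational half fails on every compact set. On homogeneous sets we replace it by an asymptotic formula for $\theta_n$ under the Szeg\H{o} condition and a Dini condition at $x_0$. The first condition cannot be dropped and the second is optimal.
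\end{abstract}

\section{Introduction}

Let $\mu$ be a finite Borel measure with infinite compact support $K\subset\R$, and let $p_n(x)=\gamma_nx^n+\dots$, $\gamma_n>0$, be its orthonormal polynomials. The measure is \emph{regular} \cite{ST} if $\gamma_n^{1/n}\to1/\capa K$. We denote the equilibrium measure of $K$ by $\nu_K$ and its density by $\omega_K$. Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] $\mu$ is regular, and $d\mu=w(x)|x-x_0|^\lambda dx$ in a neighbourhood of $x_0$, where $\lambda>-1$ and $w$ is positive and continuous.
\end{itemize}
Put $\nu=\nu_K([x_0,\infty))$ and $\tau_n=\pi\omega_K(x_0)n$. Label the zeros of $p_n$ as $\dots<x_{-1,n}\le x_0<x_{1,n}<\dots$, let $x_{0,n}=x_0$, and consider the rescaled distances
\[
\Delta_{k,n}=\tau_n(x_{k+1,n}-x_{k,n}),\qquad k\in\Z.
\]

For $\lambda=0$ the zeros are asymptotically equally spaced, see Levin and Lubinsky \cite{LL}. For general $\lambda$ they are described by the entire functions
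\[
A(z)=z^{-\beta}J_\beta(z),\quad B(z)=z^{-\beta}J_{\beta+1}(z),\quad F(v,z)=A(z)\Re v+B(z)\Im v,
\]
where $\beta=(\lambda-1)/2$ and $v\in\C$. Let $\dots<j_{-1}(\theta)\le0<j_1(\theta)<\dots$ be the real zeros of $F(e^{i\theta},\cdot)$, let $j_0=0$, and let $\Delta_k(\theta)=j_{k+1}(\theta)-j_k(\theta)$. Baricz and Danka \cite[Conjecture 1.2]{BD} conjectured that (H) implies the following two statements.
\begin{itemize}
\item[(a)] If $\nu=p/q$ in lowest terms, then along each residue class of $n$ modulo $q$ the sequence $\Delta_{k,n}$ converges to a number of the form $\Delta_k(\theta)$.
\item[(b)] If $\nu$ is irrational, then every $\Delta_k(\theta)$ is a limit point of $\Delta_{k,n}$.
\end{itemize}
Their main theorem, which rests on the Riemann--Hilbert analysis of Vanlessen \cite{Van}, is the case of a weight $h(x)(1-x)^{\alpha_1}(1+x)^{\alpha_2}\prod_j|x-y_j|^{\lambda_j}$ on $[-1,1]$ with $h$ positive and analytic.

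Danka \cite{Dan} found the scaling limit of the Christoffel--Darboux kernel under (H). Eichinger, Luki\'c and Woracek \cite{ELW} later characterized such limits by purely local conditions, and deduced a description of the zeros up to one free parameter. In our notation, there are real numbers $\theta_n$ such that a constant multiple of $p_n(x_0+z/\tau_n)$ equals $F(e^{i\theta_n},z)+o(1)$. We call $\theta_n$ the \emph{phase}, and define it precisely in Section \ref{s:phase}. The kernel limit does not determine the phase, whereas (a) and (b) are statements about it. Indeed, we show in Section \ref{s:phase} that if the phases are dense modulo $\pi$ along some set of indices, then every sequence $(\Delta_k(\theta))_{k\in\Z}$ is a limit point of $(\Delta_{k,n})_{k\in\Z}$ along that set. We also show that $\Delta_k$ is not constant if $\lambda\ne0$ or $k\in\{-1,0\}$. The remaining case is that of equal spacing.

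A compact set $E$ is \emph{homogeneous} if there is a $c>0$ such that $|E\cap(x-t,x+t)|\ge ct$ for all $x\in E$ and $0<t<1$. Finite unions of nondegenerate intervals are homogeneous, and so are many Cantor sets of positive length. On such sets (b) needs no further assumption on the measure.

\begin{theorem}\label{t:dense}
Assume (H), and suppose that $\supp\nu_K$ is homogeneous. If $\nu$ is irrational, then $(\theta_n)$ is dense modulo $\pi$. Hence (b) holds, with one subsequence for all $k$.
\end{theorem}

Some condition on the support is necessary.

\begin{theorem}\label{t:counter}
For every $\lambda>-1$ and $\epsilon>0$ there are $\mu$ and $x_0$ satisfying (H), with $w$ analytic near $x_0$, such that $\nu$ is irrational and all limit points of $(\theta_n)$ modulo $\pi$ lie within $\epsilon$ of $\frac\pi4\Z$. Hence (b) is false for every pair $(\lambda,k)$ with $\lambda\ne0$ or $k\in\{-1,0\}$.
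\end{theorem}

We turn to (a). Let $\mathcal F_K$ be the additive group generated by the numbers $\nu_K([x,\infty))$, $x\in\R\setminus K$. We call a sequence \emph{$K$-almost periodic} if it is a uniform limit of linear combinations of the sequences $e^{2\pi in\omega}$, $\omega\in\mathcal F_K$.

\begin{theorem}\label{t:szego}
Assume (H), let $K$ be homogeneous, and suppose that
\begin{equation}\label{szego}
\int\log\frac{d\mu_{\rm ac}}{d\nu_K}\,d\nu_K>-\infty .
\end{equation}
Suppose also that $|w(x)-w(x_0)|\le\Omega(|x-x_0|)$ near $x_0$, where $\Omega$ is increasing and $\int_0^1\Omega(t)\,dt/t<\infty$. Then
\[
\theta_n=\pi n\nu+\varphi_n+o(1)\pmod\pi,
\]
where $(e^{i\varphi_n})$ is $K$-almost periodic. In particular, if $\nu\in\frac1q\Z$ and $\mathcal F_K\subset\frac1q\Z$, then $\theta_n$ converges modulo $\pi$ along each residue class modulo $q$. For $K=[-1,1]$,
\begin{equation}\label{explicit}
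\theta_n=n\arccos x_0+\frac{\sqrt{1-x_0^2}}{2\pi}\;{\rm p.v.}\!\int_{-1}^1\frac{\log\big(\mu'(x)\sqrt{1-x^2}\big)}{(x-x_0)\sqrt{1-x^2}}\,dx+o(1)\pmod\pi.
\end{equation}
\end{theorem}

Thus analyticity in the theorem of Baricz and Danka can be replaced by \eqref{szego} and a Dini condition at the single point $x_0$. (If a limiting phase equals $\pi/2$, one rescaled zero tends to the origin. The zeros still converge, but their labels may shift by one.) For $\lambda=0$ and $K=[-1,1]$, formula \eqref{explicit} corresponds to known asymptotics on the unit circle, due to Badkov \cite{Bad} under a local Dini condition and to Bessonov and Nicolau \cite{BN} under a pointwise one. Badkov \cite{Bad2} also studied weights on the circle with algebraic singularities.

\begin{theorem}\label{t:generic}
Let $\mu$ satisfy (H), with $K$ arbitrary. In each of the following cases there is a bounded function $f\ge0$ with the stated property such that $f\mu$ satisfies (H), has support $K$, and has phases that are dense modulo $\pi$ along every arithmetic progression.
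\begin{itemize}
\item[(i)] $f$ is positive and continuous on $K$, and $|f(x)-1|\le\Omega(|x-x_0|)$. Here $\Omega$ is any given continuous increasing function with $\Omega(0)=0$ and $\int_0^1\Omega(t)\,dt/t=\infty$.
\item[(ii)] $f=1$ in a neighbourhood of $x_0$.
\end{itemize}
\end{theorem}

So (a) fails on every $K$, at every interior point for which $\nu$ is rational, whenever $\lambda\neq0$ or $k\in\{-1,0\}$. By (i) the Dini condition in Theorem \ref{t:szego} is optimal in terms of $\Omega$, and by (ii) condition \eqref{szego} cannot be omitted. We do not characterize the nonhomogeneous sets on which (b) holds for all measures.

In Section \ref{s:asym} we define the phase and prove Theorem \ref{t:szego}. Section \ref{s:reg} uses right limits of Jacobi matrices to prove Theorems \ref{t:dense} and \ref{t:generic}. The example for Theorem \ref{t:counter} is constructed in Section \ref{s:counter}.

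\section{Asymptotics for orthogonal polynomials}\label{s:asym}

We write $xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}$ with $a_n=\gamma_{n-1}/\gamma_n$, and
\[
K_n(z,z')=\sum_{j<n}p_j(z)p_j(z'),\qquad q_n(z)=\int\frac{p_n(t)\,d\mu(t)}{z-t}.
\]
The facts used about Bessel functions can be found in \cite{Wat}.

\subsection{The phase}\label{s:phase}

Let $\kappa_n=\tau_n^\lambda/(2w(x_0))$ and $D(z,z')=B(z)A(z')-A(z)B(z')$. Under (H) we have
\begin{equation}\label{univ}
\frac1{\tau_n\kappa_n}K_n\Big(x_0+\frac z{\tau_n},x_0+\frac{z'}{\tau_n}\Big)\longrightarrow\frac{D(z,z')}{z-z'}
\end{equation}
locally uniformly in $\C^2$. For $\lambda\neq0$ this is \cite[Theorems 1.1 and 1.3]{Dan}. For $\lambda=0$ it follows from \cite{Tot} and \cite[Theorem 1.1]{ELW}.

Since $A(i)>0$ and $B(i)/i>0$, the map $v\mapsto F(v,i)$ is a real-linear bijection of $\C$. We define $v_n\ne0$ and the phase by
\[
p_n(x_0+i/\tau_n)=\sqrt{\kappa_n}\,F(v_n,i),\qquad \theta_n=\arg v_n.
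\]

\begin{lemma}\label{l:phase}
Under (H) the following hold.
\begin{itemize}
\item[(i)] $p_n(x_0+z/\tau_n)=\sqrt{\kappa_n}\,\big(F(v_n,z)+o(|v_n|)\big)$ locally uniformly in $z$.
\item[(ii)] $a_n\Im(v_n\overline{v_{n-1}})=1+o(1+|v_nv_{n-1}|)$. In particular $\liminf|v_nv_{n-1}|>0$.
\item[(iii)] $a_{n+1}v_{n+1}+(b_n-x_0)v_n+a_nv_{n-1}=o(|v_{n-1}|+|v_n|+|v_{n+1}|)$.
\item[(iv)] $\limsup_{N}\frac1N\sum_{N\le n<2N}|v_n|^2\le C$, where $C$ depends only on $\lambda$, $K$ and $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(z)$ and $g(z)$ be the values of $p_n$ and $p_{n-1}$ at $x_0+z/\tau_n$. By \eqref{univ} and the Christoffel--Darboux formula,
\[
D_n(z,z'):=a_n\kappa_n^{-1}\big(f(z)g(z')-g(z)f(z')\big)\to D(z,z').
\]
We have identically $f(z)D_n(i,-i)=f(i)D_n(z,-i)-f(-i)D_n(z,i)$, and the same identity holds with $F(v,\cdot)$ and $D$ in place of $f$ and $D_n$. As $D(i,-i)=2A(i)B(i)\ne0$, this proves (i).

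Since $\tau_{n+1}/\tau_n\to1$, (i) also describes $p_{n\pm1}(x_0+z/\tau_n)$. Inserting this into $D_n(i,-i)$ gives (ii), because
\[
F(v,z)F(v',z')-F(v',z)F(v,z')=\Im(v\overline{v'})D(z,z').
\]
Inserting it into the recurrence at $x_0+i/\tau_n$ gives (iii). Finally, $|p_n(x_0+iy)|$ increases with $y>0$. Hence, with $z=x_0+i/\tau_N$,
\[
\sum_{N\le n<2N}|p_n(x_0+i/\tau_n)|^2\le K_{2N}(z,\bar z),
\]
and (iv) follows from \eqref{univ}.
\end{proof}

To pass to the zeros, note that $A'=-B$ and $B'=A-\lambda B/x$. These relations give
\[
AB'-BA'=x^{-\lambda-1}\int_0^xt^\lambda(A^2+B^2)\,dt>0,\qquad x>0.
\]
So on $\R$ we have $A+iB=re^{i\phi}$, where $r>0$ and $\phi$ is odd, analytic and increasing, with
\[
\phi'(x)=1-\frac{\lambda\sin2\phi(x)}{2x}.
\]
Then $F(e^{i\theta},x)=r\cos(\phi-\theta)$ has simple real zeros, and
\[
j_{\pm k}(\theta)=\phi^{-1}\big(\theta\pm(k-\tfrac12)\pi\big),\qquad k\ge1,\quad -\tfrac\pi2<\theta\le\tfrac\pi2.
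\]
We use this formula to extend $j_k$ and $\Delta_k$ continuously to $[-\frac\pi2,\frac\pi2]$.

Suppose that $\theta_n\to\theta$ modulo $\pi$ along a subsequence. If $|\theta|<\frac\pi2$, then Lemma \ref{l:phase}(i) and Hurwitz's theorem give $\Delta_{k,n}\to\Delta_k(\theta)$ for all $k$. If $\theta=\frac\pi2$, the possible limit points are $\Delta_k(\pm\frac\pi2)$. Therefore dense phases produce all the limits $(\Delta_k(\theta))_k$; the endpoints are reached by a diagonal argument.

Clearly $\Delta_0$ and $\Delta_{-1}$ are not constant. If another $\Delta_k$ equals a constant $L$, then $\phi(x+L)=\phi(x)+\pi$ on an interval, hence everywhere. Then $\phi'$ is periodic and tends to $1$, so $\phi'\equiv1$ and $\lambda=0$. A nonconstant $\Delta_k$ has an interval as its range, and the images of sufficiently small neighbourhoods of finitely many points do not cover it. This justifies the consequences for (a) and (b) stated in the introduction.

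\subsection{Estimates off the real line}

In the rest of this section the assumptions of Theorem \ref{t:szego} are in force. For $\Im z>0$ let
\[
\mathcal G(z)=\int\log(z-t)\,d\nu_K(t)-\log\capa K.
\]
Then $G=\Re\mathcal G$ is Green's function of $\overline\C\setminus K$ with pole at infinity. We use the Szeg\H{o}--Widom asymptotics \cite{Wid}, proved for homogeneous sets by Peherstorfer and Yuditskii \cite{PY}; see also \cite{Chr}. Under \eqref{szego}, for each $z$ with $\Im z>0$,
\begin{equation}\label{PY}
e^{-n\mathcal G(z)}p_n(z)=\Lambda_n(z)+o(1),
\end{equation}
where the sequence $\Lambda_n(z)$ is $K$-almost periodic and bounded away from zero.

\begin{lemma}\label{l:bounds}
On bounded subsets of $\C\setminus\R$, both $|p_n|e^{-nG}$ and $|q_n|e^{nG}$ are at most $e^{C/|\Im z|}$, with $C$ independent of $n$.
\end{lemma}

\begin{proof}
Let $U_n$ solve the Dirichlet problem in $\overline\C\setminus K$ with boundary values $\log^+|p_n|$. With $W=d\mu_{\rm ac}/d\nu_K$,
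\[
2U_n(\infty)\le\int\big(p_n^2W+\log^+(1/W)\big)\,d\nu_K\le C,
\]
so $U_n(i)\le C$ by Harnack's inequality. The subharmonic function $h_n=\log|p_n|-nG$ is at most $U_n$, and $h_n(i)$ is bounded by \eqref{PY}. Thus $U_n$ and $U_n-h_n$ are nonnegative harmonic functions in the upper half-plane which are bounded at $i$. Harnack's inequality gives $|h_n(z)|\le C/\Im z$ on bounded sets. Finally,
\[
|p_n(z)q_n(z)|=\Big|\int\frac{p_n^2\,d\mu}{z-t}\Big|\le\frac1{|\Im z|}.\qedhere
\]
\end{proof}

\subsection{Parametrix for the singularity}

The function $s=i\mathcal G(z)+\pi\nu$ extends by reflection to a conformal coordinate near $x_0$. It is real on $\R$, and $s(x_0)=0$, $s'(x_0)=\pi\omega_K(x_0)$, $|\Im s|=G$. Let $z_y$ be the point where $s=iy$, and let $w_0=w(x_0)s'(x_0)^{-\lambda}$. The next result connects the scale $1/n$ with the scale on which \eqref{PY} holds.

\begin{proposition}\label{p:local}
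We have
\[
\lim_{y\downarrow0}\limsup_{n\to\infty}\big|v_n-2\sqrt{\pi w_0}\,y^{\lambda/2}e^{-ny}p_n(z_y)\big|=0.
\]
\end{proposition}

\begin{proof}
Let $P(s)$ and $Q(s)$ denote $p_n$ and $q_n$ in the coordinate $s$, and write $\mu'=w_0g(s)|s|^\lambda$. Then $|g(s)-1|\le\Omega_1(|s|)$ for an increasing function $\Omega_1$ such that
\[
\mathcal D(\rho):=\int_0^{2\rho}\Omega_1(t)\,\frac{dt}t\to0\qquad(\rho\to0).
\]
A small $\delta>0$ will be fixed in Step 3. The constants $C$ do not depend on $n$ or $\delta$, and the constants $C_\delta$ do not depend on $n$.

\medskip\noindent\emph{Step 1: comparison with the Bessel model.} Let $\Phi(s)=n^{\lambda/2}(A(ns),B(ns))$. For $\Im s>0$ let
\[
\Psi(s)=-\pi i\,n^{-\lambda/2}(ns)^{\beta+1}\big(H^{(1)}_\beta(ns),H^{(1)}_{\beta+1}(ns)\big),\qquad \Psi(\bar s)=\overline{\Psi(s)}.
\]
Write $X\wedge Y=X_1Y_2-X_2Y_1$. The Wronskian relation for Bessel functions gives $\Psi\wedge\Phi=2$. The formula $H^{(1)}_\gamma(te^{i\pi})=-e^{-i\pi\gamma}H^{(2)}_\gamma(t)$ shows that $\Psi_+-\Psi_-=-2\pi i|s|^\lambda\Phi$ on both real half-axes.

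Say that a function has \emph{density} $f$ if it differs from $\int_{-2\delta}^{2\delta}f(t)(s-t)^{-1}dt$ by a function analytic in $|s|<2\delta$. Then $Q$ has density $w_0g|t|^\lambda P$. Also $\Psi$ has density $|t|^\lambda\Phi$, the singularity at $0$ being removable because $\lambda>-1$. Hence
\[
V=w_0^{-1}Q\Phi-P\Psi\quad\text{has density}\quad f=(g-1)|t|^\lambda P\Phi,
\]
and $2P=\Phi\wedge V$. Write
\begin{equation}\label{VH}
V(s)=H(s)+\int_{-\delta}^\delta\frac{f(t)\,dt}{s-t}.
\end{equation}
On $\R$ put $u=|t|^{\lambda/2}P$ and $\widehat\Phi=|t|^{\lambda/2}\Phi$. We have $|\widehat\Phi(t)|\le C$ for $n|t|\ge1$ and $|\widehat\Phi(t)|\le C|nt|^{\lambda/2}$ otherwise. Thus $\int_{-r}^r|\widehat\Phi|^2\le Cr$ for $r\ge1/n$. Since $\int_{-\delta}^\delta u^2\le C$, also $\int_{-\delta}^\delta|f|\le C$.

\medskip\noindent\emph{Step 2: $H$ is bounded.} Consider the square $|\Re s|+|\Im s|<\delta$, in which $H$ is analytic. On its boundary, $|\Phi|\le C_\delta e^{n|\Im s|}$ and $|\Psi|\le C_\delta e^{-n|\Im s|}$. So $|H|\le e^{C_\delta/|\Im s|}$ there, by Lemma \ref{l:bounds}. For fixed $n$, the function $(\delta^2-s^2)H$ is bounded in the square. Moreover $|\arg(\delta^2-s^2)|\le\pi/4$ in the square, and $|\delta^2-s^2|\le C_\delta|\Im s|$ on its boundary. The maximum principle for $H(s)\exp(-M/(\delta^2-s^2))$, with $M=M_\delta$ large, gives
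\[
|H|+|H'|\le C_\delta\qquad\text{for }|s|\le\delta/2.
\]

\noindent\emph{Step 3: $u$ is bounded in the mean at all scales.} By \eqref{VH}, on $(-\delta,\delta)$ we have
\[
2u=\widehat\Phi\wedge H+T\big((g-1)u1_{(-\delta,\delta)}\big),
\]
where $T$ has the kernel $\widehat\Phi(x)\wedge\widehat\Phi(t)/(x-t)$. By dilation, the norm of $T$ on $L^2(\R)$ does not depend on $n$. It is finite: for $n=1$, the part where $|x|,|t|>1$ consists of Hilbert transforms with bounded multipliers, and the rest is Hilbert--Schmidt.

Let $m(r)^2=r^{-1}\int_{-r}^ru^2$ and $m^*=\max_{1/n\le r\le\delta}m(r)$. For $r\ge\delta/2$ we have $m(r)\le C_\delta$. For $1/n\le r<\delta/2$, split the argument of $T$ at $|t|=2r$. Use the $L^2$ bound for the inner part. For the outer part use the kernel bound $C|\widehat\Phi(x)|/|t|$, valid for $|x|<r$, and sum dyadically. This gives
\[
m(r)\le C_\delta+C\Omega_1(2r)m(2r)+C\int_{2r<|t|<\delta}\Omega_1(|t|)|u(t)|\,\frac{dt}{|t|}\le C_\delta+C\mathcal D(\delta)m^*.
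\]
Fix $\delta$ with $C\mathcal D(\delta)<1/2$. Then $m^*\le C_\delta$.

\medskip\noindent\emph{Step 4: conclusion.} For $1/n\le\rho\le\delta$, a dyadic summation now gives
\[
\int_{-\rho}^\rho\frac{|f(t)|}{|t|+1/n}\,dt\le C_\delta\mathcal D(\rho).
\]
This bounds the contribution of $|t|<\rho$ to \eqref{VH} at $s=iy$ for all $|y|\ge1/n$. The remaining terms of \eqref{VH} and their derivatives are bounded on $[-i\delta/2,i\delta/2]$, uniformly in $n$, for each fixed $\rho$. Hence $V(i/n)$ is bounded, $V(i/n)-V(-i/n)\to0$, and
\begin{equation}\label{equi}
\lim_{y\downarrow0}\limsup_{n\to\infty}|V(iy)-V(i/n)|=0.
\end{equation}
Since $V(-i/n)=\overline{V(i/n)}$, the vector $V(i/n)$ is real up to $o(1)$. Compare the identity $2P(i/n)=n^{\lambda/2}(A(i)V_2-B(i)V_1)$ with Lemma \ref{l:phase}(i), noting that $\kappa_n=n^\lambda/(2w_0)$. We obtain
\[
v_n=\sqrt{w_0/2}\,(V_2-iV_1)(i/n)+o(1).
\]
For fixed $y>0$, the asymptotics of Bessel functions of large imaginary argument give
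\[
(\Phi_2-i\Phi_1)(iy)=o(e^{ny}),\qquad(\Psi_2-i\Psi_1)(iy)=-\big(2\sqrt{2\pi}+o(1)\big)y^{\lambda/2}e^{-ny}.
\]
By Lemma \ref{l:bounds}, $(V_2-iV_1)(iy)=2\sqrt{2\pi}\,y^{\lambda/2}e^{-ny}p_n(z_y)+o(1)$. Now apply \eqref{equi}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t:szego}.} We have $\mathcal G(z_y)=y+i\pi\nu$. By Proposition \ref{p:local} and \eqref{PY}, the sequences $\Lambda_n^y=2\sqrt{\pi w_0}\,y^{\lambda/2}\Lambda_n(z_y)$ satisfy
\[
\limsup_{n\to\infty}|e^{-i\pi n\nu}v_n-\Lambda^y_n|\to0\qquad(y\downarrow0).
\]
The supremum of the modulus of an almost periodic sequence equals its limit superior. So the $\Lambda^y$ converge uniformly to a $K$-almost periodic sequence $\Lambda^0$, and
\begin{equation}\label{vn}
v_n=e^{i\pi n\nu}\big(\Lambda^0_n+o(1)\big).
\end{equation}
In particular $v_n$ is bounded, so $\Lambda^0_n$ is bounded away from zero by Lemma \ref{l:phase}(ii). Take $\varphi_n=\arg\Lambda^0_n$.

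If $K$ is an interval, then $\mathcal F_K=\Z$ and $\Lambda^0$ is constant. Let $K=[-1,1]$ and $x_0=\cos t_0$. Szeg\H{o}'s formula \cite[Theorem 12.1.2]{Sz} gives $\Lambda_n(z_y)=(2\pi)^{-1/2}/D_\mu(e^{-y-it_0})$, where $D_\mu$ is the Szeg\H{o} function of $\mu'(\cos t)|\sin t|$. The logarithm of this weight is $\lambda\log|t-t_0|$ plus a function satisfying Dini's condition at $t_0$. Hence its conjugate Poisson integral converges radially to the principal value integral, which gives \eqref{explicit}. \hfill$\Box$

\section{Zeros for regular measures}\label{s:reg}

\subsection{Right limits}

Let $J$ be the Jacobi matrix of a measure satisfying (H), and let $S$ be the shift of the coefficients. A \emph{right limit} is a two-sided Jacobi matrix $J'$ which is an entrywise limit of $S^{n_j}J$ with $n_j\to\infty$. Its spectrum lies in $K$. Since $\mu$ has an absolutely continuous part, $\inf a_n>0$ by \cite{Dom}.

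For $\Im z>0$ let $\psi^\pm$ be the solutions of $J'\psi=z\psi$ that are square summable at $\pm\infty$. The functions $M_\pm=\mp a_1'\psi_1^\pm/\psi_0^\pm$ map the upper half-plane into itself, and
\[
\langle\delta_0,(J'-z)^{-1}\delta_0\rangle=-\frac1{M_++M_-}.
\]
The matrix $J'$ is \emph{reflectionless} on $E$ if $M_+=-\overline{M_-}$ a.e.\ on $E$. This property is invariant under $S$. We use three results.
\begin{itemize}
\item Remling \cite{Rem}: every right limit is reflectionless on $\{\mu'>0\}$.
\item Kotani theory \cite[Chapter 5]{Tes}: almost every member of an ergodic family is reflectionless on the real zero set of the Lyapunov exponent.
\item Sodin and Yuditskii \cite{SY}: if the spectrum of $J'$ is homogeneous and $J'$ is reflectionless on it, then $J'$ is almost periodic.
\end{itemize}

Let $J'$ be reflectionless on $(x_0-4\delta,x_0+4\delta)$. By reflection, $M_+$ continues to the disk with this diameter, with values in the upper half-plane, and $|M_+(x_0+i\delta)|\le\|J'\|^2/\delta$. This has two consequences. First, by Vitali's theorem, $M_+(x_0)$ is a continuous function of $J'$ along the closure of its orbit, with values in the open upper half-plane. Second, Harnack's inequality bounds the spectral density of $\delta_0$ from below:
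\begin{equation}\label{lower}
\frac1{2\pi\Im M_+(x)}\ge c(K,\delta)>0,\qquad|x-x_0|\le2\delta.
\end{equation}

\begin{lemma}\label{l:ap}
Let $(\Theta_k)_{k\in\Z}$ be a real sequence whose increments are almost periodic with mean $\pi\nu$. If $\Theta_k$ omits an open arc modulo $\pi$, then $\nu$ is rational.
\end{lemma}

\begin{proof}
Write $\Theta_{k+1}-\Theta_k=d(kg)$, where $d$ is continuous on a compact abelian group $\mathbb G$ in which $\Z g$ is dense. Consider the map $(\omega,t)\mapsto(\omega+g,t+d(\omega))$ on $\mathbb G\times\R/\pi\Z$. Let $M$ be a minimal subset of the orbit closure of $(0,\Theta_0)$. It projects onto $\mathbb G$, and its second coordinate omits the arc.

Translates of $M$ in $t$ are minimal, so they are equal or disjoint. Hence the fibres of $M$ are cosets of the closed group $\{t:M+t=M\}$. This group is not the whole circle, so it has finite order $r$. Therefore on $M$ the value of $rt$ modulo $\pi$ is a function of $\omega$. This function is continuous because its graph is closed.

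Replace $\Theta_k$ by a real lift of an orbit in $M$; the mean increment is unchanged. Let $\eta>0$ be small. Choose $L\ge1$ with $Lg$ so close to $0$ that, for all $k$, the number $D_k=\Theta_{k+L}-\Theta_k$ is within $\eta$ of $\frac\pi r\Z$ and $|D_{k+1}-D_k|<\eta$. Then all $D_k$ are within $\eta$ of a single number $\pi j/r$, so
\[
|\Theta_{k+rL}-\Theta_k-\pi j|<r\eta.
\]
The lifts of the arc separate $\R$ into consecutive intervals. If $r\eta$ is less than the length of the arc, $\Theta_{k+rL}$ lies exactly $j$ intervals beyond $\Theta_k$, for every $k$. Hence $\nu=j/(rL)$.
\end{proof}

\subsection{Density of the phases}

The use of Kotani theory to find reflectionless right limits of a regular Jacobi matrix is due to Kr\"uger \cite{Kru}. We carry the numbers $v_n$ along in his argument.

\medskip\noindent\textbf{Proof of Theorem \ref{t:dense}.} By Lemma \ref{l:phase}(iv), the probability measures
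\[
\frac1N\sum_{N\le n<2N}\delta_{(S^nJ,\,v_{n-1},\,v_n)}
\]
are tight. Let $\mathfrak m$ be a weak limit point. Its first marginal is an $S$-invariant measure on the right limits. By regularity, the mean of $\log a'_0$ with respect to it is $\log\capa K$.

Consider an ergodic component, with density of states $\varrho$. Then $\varrho$ is supported in $K$. By the Thouless formula \cite[Chapter 5]{Tes}, the nonnegative Lyapunov exponent equals $\int\log|x-t|\,d\varrho(t)-\mathbb E\log a'_0$. Integrating against $\varrho$, we get
\[
\mathbb E\log a_0'\le\iint\log|x-t|\,d\varrho(x)\,d\varrho(t)\le\log\capa K.
\]
So equality holds for almost every component. For these, $\varrho=\nu_K$ and the Lyapunov exponent vanishes a.e.\ on $K$. Consequently almost every $J'$ has density of states $\nu_K$, has spectrum $\supp\nu_K$, and is reflectionless there. It is therefore almost periodic.

Choose a point of $\supp\mathfrak m$ whose first coordinate $J'$ has these properties. It is a limit of $(S^{n_j}J,v_{n_j-1},v_{n_j})$ with $n_j\to\infty$. By Lemma \ref{l:phase}(ii) and (iii), the limits $v'_k=\lim_jv_{n_j+k}$ exist for all $k\in\Z$, and
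\[
J'v'=x_0v',\qquad a_k'\Im(v_k'\overline{v_{k-1}'})=1.
\]
Suppose that $(\theta_n)$ omits an open arc modulo $\pi$. Then so does $(\arg v_k')$.

Let $\psi_k$ be the complex conjugate of the solution $\psi_k^+$ at $x_0+i0$, with $\psi_0=1$. Then $\psi_{k+1}/\psi_k=-\overline{M_+(S^kJ';x_0)}/a'_{k+1}$. Hence $\Theta_k=\arg\psi_k$ can be chosen with almost periodic increments in $(0,\pi)$. The Dirichlet solution $\Im\psi_k$ has $\Theta_L/\pi+O(1)$ sign changes on $[1,L]$. By Sturm's oscillation theorem, these count the eigenvalues above $x_0$ of the truncations of $J'$. So the mean increment is $\pi\nu$.

Both $(\Re\psi,\Im\psi)$ and $(\Re v',\Im v')$ are bases of the real solutions. Thus one invertible real-linear map of $\C$ sends $\psi_k$ to $v'_k$ for all $k$, and $(\Theta_k)$ omits an arc as well. By Lemma \ref{l:ap}, $\nu$ is rational. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{t:generic}.} Choose $\delta$ so that the local representation in (H) holds on $[x_0-4\delta,x_0+4\delta]$. In case (i) let $\xi=x_0$ and $\ell(x)=\Omega(|x-x_0|)$. In case (ii) let $\xi=x_0+\delta$ and $\ell(x)=\max(|x-\xi|^{-1}-2/\delta,0)$. In both cases
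\[
\int_\xi^{\xi+\rho}\frac{\ell(x)}{x-x_0}\,dx=\infty\qquad\text{for all }\rho>0.
\]
Let $\mathcal X$ be the set of continuous functions $h$ on $K\setminus\{\xi\}$ with $0\le h\le\ell$. With locally uniform convergence it is a complete metrizable space. We shall take $f=e^{-h}$ for a generic $h\in\mathcal X$.

Each measure $e^{-h}\mu$ has support $K$ and satisfies (H). Only regularity in case (ii) needs comment. By the Nikolskii and Bernstein--Walsh inequalities, a polynomial $P$ of degree $n$ satisfies
\[
\int_{|x-\xi|<\rho}P^2\,d\mu\le C_\rho e^{n\eps(\rho)}\int_{\rho\le|x-\xi|\le\delta/2}P^2\,d\mu,
\]
where $\eps(\rho)\to0$ as $\rho\to0$. As $h$ is bounded for $|x-\xi|\ge\rho$, regularity follows from the extremal property of $\gamma_n$.

For fixed $n$ the phase depends continuously on $h$. By Baire's theorem it suffices to show the following. Given an open arc, a residue class modulo $q$ and $N_0$, the functions $h$ for which $\theta_n$ lies in the arc for some $n\ge N_0$ in the class are dense in $\mathcal X$.

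A nonempty open subset of $\mathcal X$ contains a function $h_0$ that vanishes near $\xi$. If $\rho$ is small, it also contains $h_0+t\chi$, $0\le t\le1$, for every continuous $\chi$ with $0\le\chi\le\ell$ and compact support in $(\xi,\xi+\rho)$. The number $I=\int\chi(x)(x-x_0)^{-1}dx$ can be made as large as we wish.

Let $\mu_t=e^{-h_0-t\chi}\mu$, let $\pi_n$ be its monic orthogonal polynomials, and let $z=x_0+i/\tau_n$. All quantities below refer to $\mu_t$. Differentiating the orthogonality relations gives
\[
\partial_t\pi_n(z)=\int\chi(x)\pi_n(x)K_n(z,x)\,d\mu_t(x).
\]
With $r_n=a_np_{n-1}(z)/p_n(z)$, the Christoffel--Darboux formula turns this into
\[
\partial_t\log\pi_n(z)=\int\chi\,\frac{a_np_np_{n-1}-r_np_n^2}{z-x}\,d\mu_t.
\]
Since $\Im r_n<0$ and $x_0\notin\supp\chi$, we obtain, uniformly in $t$,
\begin{equation}\label{speed}
-\partial_t\arg\pi_n(z)=|\Im r_n|\int\frac{\chi p_n^2\,d\mu_t}{x-x_0}+O\Big(\frac{1+|r_n|}n\Big).
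\end{equation}
As $|r_n|\le a_n^2\tau_n$, the right side is bounded below uniformly in $n$ and $t$.

Fix $t$. The weak limit points of $p_n^2\,d\mu_t$ are spectral measures of $\delta_0$ for right limits. By Remling's theorem and \eqref{lower}, the integral in \eqref{speed} is at least $cI-o(1)$. By \eqref{univ} and Lemma \ref{l:phase}(i) and (ii), for large $n$,
\[
|\Im r_n|=\frac{K_n(z,\bar z)}{\tau_n|p_n(z)|^2}\ge\frac c{|v_n|^2},\qquad|r_n|\le C|v_{n-1}|^2.
\]
The constants $c$ do not depend on $t$ or $\chi$. Now average \eqref{speed} over those $n\in[N,2N)$ that lie in the residue class. By Lemma \ref{l:phase}(iv) and the inequality between the arithmetic and harmonic means, the average has limit inferior at least $c'I/q$.

Choose $\chi$ so that $c'I/q>\pi$. By Fatou's lemma there are arbitrarily large $n$ in the class for which $\arg\pi_n(z)$ changes by more than $\pi$ as $t$ runs through $[0,1]$. For such $n$ the phase takes every value modulo $\pi$. \hfill$\Box$

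\section{A measure whose phases are not dense}\label{s:counter}

We insert sites with a very large diagonal entry into the free Jacobi matrix, following a Sturmian pattern. An inserted site raises the degree by one but hardly affects the oscillation near $0$. The other coefficients are corrected so that $[-2,2]$ stays in the spectrum, with an analytic weight. The singularity is added at the end. Throughout, $\eps>0$ is small and the constants in $O(\eps)$ are absolute.

\subsection{The Jacobi matrices}

Let $x=\zeta+1/\zeta$. Let $\mathcal A$ be the Banach algebra of Laurent series $f=\sum_jf[j]\zeta^j$ with real coefficients and norm $\sum_j|f[j]|4^{|j|}$.

\begin{lemma}\label{l:fixed}
For every $s\in\{0,1\}^\Z$ there are $X_m=(e_m,d_m,f_m)\in\R^2\times\mathcal A$, $m\in\Z$, of norm $O(\eps)$, such that
\[
c_m=1+e_m,\qquad\tilde c_m=\frac{c_m}{1+\eps s_mx},\qquad\rho_m=\zeta(1+f_m)
\]
satisfy
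\begin{equation}\label{ric}
\rho_m+\frac{\tilde c_{m-1}^{\,2}}{\rho_{m-1}}+d_m+(\tilde c_m-c_m)+(\tilde c_{m-1}-c_{m-1})=x.
\end{equation}
Moreover $X_m(s)=X_0(S^ms)$, and $\|X_0(s)-X_0(s')\|=O(\eps2^{-l})$ if $s=s'$ on $[-l,l]$.
\end{lemma}

\begin{proof}
Equation \eqref{ric} has the form $\mathcal LX=\mathcal N_s(X)$, where
\[
(\mathcal LX)_m=\zeta f_m-\zeta^{-1}f_{m-1}+2e_{m-1}\zeta^{-1}+d_m.
\]
Here $\mathcal N_s(X)_m$ depends only on $X_m,X_{m-1},s_m,s_{m-1}$. Where $\sup_m\|X_m\|\le r\ll1$, it has size $O(\eps+r^2)$ and Lipschitz constant $O(\eps+r)$. For bounded $g$, the equation $\mathcal LX=g$ is solved by
\begin{gather*}
f_m[k]=\sum_{i\ge0}g_{m-i}[k+1+2i]\quad(k\ge0),\qquad f_m[k]=-\sum_{i\ge0}g_{m+1+i}[k-1-2i]\quad(k<0),\\
d_m=g_m[0]-f_m[-1]+f_{m-1}[1],\qquad2e_{m-1}=g_m[-1]-f_m[-2]+f_{m-1}[0].
\end{gather*}
This right inverse $\mathcal R$ commutes with the shift, and $\|(\mathcal Rg)_m\|\le C\sum_l16^{-|m-l|}\|g_l\|$. So $\mathcal R\mathcal N_s$ is a contraction of a ball of radius $O(\eps)$ in the supremum norm. Its fixed point depends covariantly on $s$.

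On this ball $\mathcal R\mathcal N_s$ is also a contraction for the norm $\sup_m2^{-|m|}\|X_m\|$. In that norm $\mathcal N_s(X)-\mathcal N_{s'}(X)=O(\eps2^{-l})$, which gives the last claim.
\end{proof}

Define a two-sided Jacobi matrix $J(s)$ whose sites are the integers $m$ together with the points $m+\frac12$ for which $s_m=1$.
\begin{itemize}
\item The diagonal entry is $d_m-s_mc_m-s_{m-1}c_{m-1}$ at $m$, and $-1/\eps$ at $m+\frac12$.
\item If $s_m=0$, the entry joining $m$ to $m+1$ is $c_m$.
\item If $s_m=1$, both entries adjacent to $m+\frac12$ equal $\sqrt{c_m/\eps}$.
\end{itemize}
Put
\begin{equation}\label{sol}
u_0=1,\qquad u_{m+1}=\frac{\rho_m}{\tilde c_m}u_m,\qquad u_{m+1/2}=\frac{\sqrt{\eps c_m}}{1+\eps x}(u_m+u_{m+1}).
\end{equation}
Then $J(s)u=xu$. At $m+\frac12$ this is the last formula in \eqref{sol}. At $m$, after substituting that formula, it is \eqref{ric}.

For $0<\alpha<1$ let $s_m(\alpha,t)=\lfloor(m+1)\alpha+t\rfloor-\lfloor m\alpha+t\rfloor$, and write $s(\alpha)=s(\alpha,0)$. Note that $s_0(\alpha)=0$. Let $\mu_\alpha$ be the spectral measure of the restriction of $J(s(\alpha))$ to the sites $\ge1$.

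\begin{lemma}\label{l:regular}
There is an irrational $\alpha$ for which $\mu_\alpha$ is regular.
\end{lemma}

\begin{proof}
Let $\vartheta(s)$ be the sum of the logarithms of the off-diagonal entries of $J(s)$ between the sites $0$ and $1$, and put
\[
\ell(\alpha)=\frac1{1+\alpha}\int_0^1\vartheta(s(\alpha,t))\,dt.
\]
This function is continuous, by dominated convergence. For irrational $\alpha$, equidistribution gives $\gamma_n(\mu_\alpha)^{-1/n}\to e^{\ell(\alpha)}$. One always has $\limsup\gamma_n^{-1/n}\le\capa\supp\mu_\alpha$, see \cite{ST}. Also, $\supp\mu_\alpha$ is contained in the spectrum $\Sigma_\alpha$ of $J(s(\alpha))$ up to a countable set. It therefore suffices to find an irrational $\alpha$ with $\capa\Sigma_\alpha\le e^{\ell(\alpha)}$.

Let $\alpha_0$ be rational. Then $J(s(\alpha_0))$ is periodic, so $\capa\Sigma_{\alpha_0}=e^{\ell(\alpha_0)}$. Let $\mathcal Y$ be the set of limits of sequences $s(\alpha_j,t_j)$ with $\alpha_j\to\alpha_0$; we may assume that $t_j\to t$. We describe $\mathcal Y$ as in the study of Sturmian Schr\"odinger operators near rational frequencies \cite{BIT}.

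For fixed $m$ and large $j$, we have $\lfloor m\alpha_j+t_j\rfloor=\lfloor m\alpha_0+t\rfloor$, unless $m\alpha_0+t\in\Z$ and $t_j-t+m(\alpha_j-\alpha_0)<0$. The last expression is monotone in $m$. Hence $\mathcal Y$ consists of at most three shift orbits, and each member agrees with shifts of $s(\alpha_0)$ far to the left and far to the right. By Lemma \ref{l:fixed} and Weyl's theorem, all $J(s)$ with $s\in\mathcal Y$ have essential spectrum $\Sigma_{\alpha_0}$. The union $\Sigma$ of their spectra is thus compact, and differs from $\Sigma_{\alpha_0}$ by a countable set. So $\capa\Sigma=e^{\ell(\alpha_0)}$.

We claim that every neighbourhood of $\Sigma$ contains $\Sigma_\alpha$ for all $\alpha$ close to $\alpha_0$. Let $\alpha_j\to\alpha_0$ and $x_j\in\Sigma_{\alpha_j}$ with $x_j\to x$. For every $L$ there is a unit vector $\psi_j$, supported on $L$ consecutive sites, such that
\[
\|(J(s(\alpha_j))-x_j)\psi_j\|\le C_\eps L^{-1/2}.
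\]
To find it, cut an approximate eigenvector into blocks of length $L$ and average over the position of the cuts. Shifting these sites to the origin and passing to a limit, we get $\operatorname{dist}(x,\Sigma)\le C_\eps L^{-1/2}$. So $x\in\Sigma$, which proves the claim.

Capacity is continuous along decreasing compact sets. Hence for each $i\ge1$ the inequality $\capa\Sigma_\alpha<e^{\ell(\alpha)}+1/i$ holds in a neighbourhood of every rational number in $(0,1)$. Baire's theorem finishes the proof.
\end{proof}

\subsection{Reduction to the free Jacobi matrix}

Fix such an $\alpha$, and put $s=s(\alpha)$ and $K=\supp\mu_\alpha$. By \eqref{sol}, $u_{m+1}/u_m=\zeta\exp\Xi(S^ms)$, where $\Xi=\log(1+f_0)-\log\tilde c_0$. By Lemma \ref{l:fixed} we can write $\Xi=\sum_{l\ge0}\Xi_l$, where $\Xi_l$ depends only on $s_{-l},\dots,s_l$ and has norm $O(\eps2^{-l})$.

The function $t\mapsto\Xi_l(s(\alpha,t))$ is constant on each of the $2l+2$ half-open arcs into which the points $-j\alpha$, $-l\le j\le l+1$, divide $\R/\Z$. The indicator function of an arc $[i\alpha,j\alpha)$ equals its length plus $\{t-j\alpha\}-\{t-i\alpha\}$. After subtracting the length, its sums along $t=m\alpha$ telescope and are bounded by $|i-j|$. This observation is due to Hecke \cite{Hec}. Summing over $l$, we find that
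\begin{equation}\label{floquet}
u_m=\eta^me^{g_m}\quad(m\ge0),\qquad\eta=\zeta e^{g},\qquad\|g\|+\sup_m\|g_m\|=O(\eps),
\end{equation}
where $g=\int_0^1\Xi(s(\alpha,t))\,dt$.

The Wronskian $u_m(\zeta)u_m(1/\zeta)(\rho_m(\zeta)-\rho_m(1/\zeta))$ does not depend on $m$. Near $\zeta=i$ its last factor is bounded away from $0$ and $\infty$. Hence $\eta(\zeta)\eta(1/\zeta)=1$ there, and so identically.

Let $\mathcal E_r$ be the interior of the ellipse $\{\zeta+1/\zeta:|\zeta|=r\}$. Then $h=\eta+1/\eta$ is an analytic function of $x\in\mathcal E_4$, and $h(x)=x+O(\eps)$. So $h$ is univalent in $\mathcal E_3$. It is real on $\R$ and fixes $\pm2$. It follows that $|\eta|<1$ for $1/3<|\zeta|<1$. Let $x_0=h^{-1}(0)$.

Let $U_n$ be the value of $u$ at the $n$-th site of the half-line, so that $U_0=u_1$. Let $m$ be the integer part of that site; then $n=(1+\alpha)m+O(1)$. Since $U_n$ decays for $1/3<|\zeta|<1$, the measure $\mu_\alpha$ has, for these $\zeta$,
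\begin{equation}\label{pq}
q_n=\frac{U_n(\zeta)}{c_0},\qquad p_n=\frac{U_n(1/\zeta)-U_n(\zeta)}{u_1(1/\zeta)-u_1(\zeta)}.
\end{equation}
Let $d\sigma_0=\frac1{2\pi}\sqrt{4-y^2}\,dy$ on $[-2,2]$, and put
\[
\chi=\frac{\eta^{-1}-\eta}{u_1(1/\zeta)-u_1(\zeta)}.
\]
This is an analytic function of $x\in\mathcal E_3$ equal to $1+O(\eps)$. Formula \eqref{pq} for $q_0$ shows that $K\cap\mathcal E_3=[-2,2]$, and that $d\mu_\alpha=\sigma_0'(h)\,dx/(c_0\chi)$ there.

Let $x$ be real and close to $x_0$, and take $\zeta$ on the upper unit circle. Then $p_n(x)=\Im U_n/\Im u_1$. By \eqref{sol} and \eqref{floquet}, $\arg U_n$ advances at each step by an angle close to $\pi/2$ or $\pi/4$, and by $m\arg\eta+O(1)$ in total. Counting sign changes, we see that $p_n$ has $\pi^{-1}m\arccos(h(x)/2)+O(1)$ zeros above $x$. The zeros for a regular measure are distributed according to $\nu_K$, see \cite{ST}. Hence $\nu_K([x,\infty))=\arccos(h(x)/2)/(\pi(1+\alpha))$, and therefore
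\begin{equation}\label{nu}
\nu=\frac1{2(1+\alpha)}\notin\mathbb Q,\qquad\tau_n=\frac{h'(x_0)}2\,m+O(1).
\end{equation}

Write $U_n=\eta^m(X_n+Z_n\eta)$, where $X_n$ and $Z_n$ are invariant under $\zeta\mapsto1/\zeta$. Solving for them involves only a division by $\eta^{-1}-\eta$, whose zeros at $\zeta=\pm1$ cancel. So they are analytic in $x\in\mathcal E_3$ and real on $\R$. By \eqref{sol}, \eqref{floquet} and the maximum principle,
\begin{equation}\label{XZ}
(X_n,Z_n)=(1,0)+O(\eps)\qquad\text{or}\qquad(X_n,Z_n)=\sqrt\eps\,\big((1,1)+O(\eps)\big),
\end{equation}
according as the site is an integer or not. Expand $U_{n-1}$ in the same way, with the same $m$.

For any measure let $Y_n=\left(\begin{smallmatrix}p_n&q_n\\p_{n-1}&q_{n-1}\end{smallmatrix}\right)$, so that $\det Y_n=1/a_n$. For $\sigma_0$, at the point $h=\eta+1/\eta$, we have $q_{m-1}=\eta^m$ and $p_{m-1}=(\eta^{-m}-\eta^m)/(\eta^{-1}-\eta)$. Thus \eqref{pq} becomes
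\begin{equation}\label{conj}
Y_n^{\mu_\alpha}(x)=E_n(x)\,Y_m^{\sigma_0}(h(x))\diag(\chi,1/c_0),
\end{equation}
where $E_n$ is analytic in $\mathcal E_3$, is bounded uniformly in $n$, and has first row $(Z_n,X_n)$. Taking determinants shows that $E_n^{-1}$ is uniformly bounded too.

\subsection{Inserting the singularity}

\noindent\textbf{Proof of Theorem \ref{t:counter}.} Let $d\sigma=|y|^\lambda d\sigma_0$. By Szeg\H{o}'s asymptotic formula \cite[Theorem 12.1.2]{Sz}, $p_m^\sigma/p_m^{\sigma_0}\to(1+\eta^2)^{-\lambda/2}$ at $y=\eta+1/\eta$, locally uniformly off $[-2,2]$. For both measures $p_mq_m\to(y^2-4)^{-1/2}$, so $q_m^\sigma/q_m^{\sigma_0}\to(1+\eta^2)^{\lambda/2}$.

Splitting its logarithm by Cauchy's formula, write $(1+\eta^2)^{\lambda/2}=D_{\rm in}(x)D_{\rm out}(x)$. Here $D_{\rm in}$ is analytic in $\mathcal E_3$ and $D_{\rm out}$ is analytic in $\overline\C\setminus[-2,2]$. Both are free of zeros, and positive at real points. Define
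\[
d\mu=|h|^\lambda D_{\rm in}^{-2}\,d\mu_\alpha\ \text{ on }[-2,2],\qquad d\mu=D_{\rm out}^2\,d\mu_\alpha\ \text{ on }K\setminus[-2,2].
\]
This measure has support $K$, and $\mu\ge c(x-x_0)^{2N}\mu_\alpha$ for some $c>0$ and some integer $N$. So $\gamma_n(\mu)\le C\gamma_{n+N}(\mu_\alpha)$, and $\mu$ is regular. Thus (H) holds with an analytic $w$, and $\nu$ is irrational by \eqref{nu}.

Let $\Gamma=\partial\mathcal E_2$, and put
\begin{align*}
W_{\rm out}&=Y_n^{\mu_\alpha}\diag(1/D_{\rm out},D_{\rm out}),\\
W_{\rm in}&=E_n\,Y_m^\sigma(h)\diag\big(\chi D_{\rm in},1/(c_0D_{\rm in})\big).
\end{align*}
Near $\Gamma$, the matrix $Y_m^{\sigma_0}(h)\diag(\eta^m,\eta^{-m})$ tends to an invertible limit. So \eqref{conj} and the asymptotics above show that $W_{\rm in}W_{\rm out}^{-1}\to I$ uniformly in a fixed neighbourhood of $\Gamma$, where this matrix is analytic.

We apply the theory of Riemann--Hilbert problems with small jumps \cite{Dei}. For large $n$ it gives a matrix $R_n$, analytic off $\Gamma$, with $R_n(\infty)=I$ and $R_n\to I$ uniformly, such that $R_nW_{\rm in}$ inside $\Gamma$ and $R_nW_{\rm out}$ outside $\Gamma$ continue each other analytically. Let $(P,Q)$ be the first row of the resulting matrix. Then $P$ is entire, and its growth shows that it is a polynomial of degree exactly $n$. Also $Q=O(x^{-n-1})$ at infinity.

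Let $\widehat\mu(x)=\int(x-t)^{-1}d\mu(t)$. For every measure, $q_j-p_j\widehat\mu$ is a polynomial. Hence $Q-PD_{\rm out}^2\widehat{\mu_\alpha}$ is analytic outside $\Gamma$, and $Q-P\widehat\sigma(h)/(c_0\chi D_{\rm in}^2)$ is analytic inside $\Gamma$. By the definition of $\mu$, each of these two coefficients of $P$ differs from $\widehat\mu$ by a function analytic in the respective region. So $Q-P\widehat\mu$ is entire. Integrating over a large circle, we get
\[
\int x^jP\,d\mu=\frac1{2\pi i}\oint x^jQ\,dx=0,\qquad0\le j<n.
\]
Thus $P$ is a constant multiple of $p_n^\mu$. Near $x_0$ we have
\[
P=\chi D_{\rm in}\cdot\big((X_n+o(1))\,p^\sigma_{m-1}(h)+(Z_n+o(1))\,p^\sigma_m(h)\big).
\]

Apply \eqref{vn} to $\sigma$ at the point $0$. It gives $v_m^\sigma=i^m(v+o(1))$ with $v\ne0$, and $v$ is real because $p_m^\sigma$ has the parity of $m$. For $\sigma$ the scale $\tau_m$ is $m/2$. By \eqref{nu}, $h(x_0+z/\tau_n)=2(z+o(1))/m$. So Lemma \ref{l:phase}(i) shows that a constant multiple of $p_n^\mu(x_0+z/\tau_n)$ equals
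\[
F\big(i^{m-1}(X_n(x_0)+iZ_n(x_0)),z\big)+o(1).
\]
Comparing with Lemma \ref{l:phase}(i) for $\mu$, we obtain
\[
\theta_n=\frac{(m-1)\pi}2+\arg\big(X_n(x_0)+iZ_n(x_0)\big)+o(1)\pmod\pi.
\]
By \eqref{XZ}, the argument on the right is $O(\eps)$ or $\frac\pi4+O(\eps)$. Taking $\eps$ small completes the proof. \hfill$\Box$

\end{document}
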